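\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\let\epsilon=\varepsilon

\newcommand{\flmi}{\textsc{FL-MI}\xspace}
\newcommand{\flfm}{\textsc{FL-FM}\xspace}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Facility Location with Facility-Specific Customer Incompatibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider metric facility location in which every facility has its own matroid on the clients, can be opened only once, and can serve only an independent set of its matroid. When all the matroids are uniform, this is Capacitated Facility Location. Friggstad and Wu recently gave constant-factor approximations when all facilities share one matroid and either the opening costs are equal or the matroid is a partition matroid. They left the case of a general shared matroid open, and showed that differing matroids can encode Set Cover.

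We show that this hardness requires \emph{incomparable} matroids. If the matroids are linearly ordered by inclusion, there is a constant-factor approximation for arbitrary opening costs. This covers Capacitated Facility Location, an arbitrary shared matroid, and both constraints at once. More generally, if the instance is covered by such linear orders, at most $w$ for each block of clients and at most $\Delta$ for each facility, we obtain an $O(w\log(\Delta+1))$-approximation. Neither dependence can be improved when the other parameter equals one, unless $P=NP$. In particular, when each facility has its own bound for each of $q$ client groups, the best achievable ratio is $\Theta(\log q)$.

The algorithm rounds a linear relaxation. It rests on a family of explicit valid inequalities, which integrate a local knapsack-cover bound over all price levels, and on a sampling procedure that dominates a fractional set of facilities at all distance scales simultaneously.
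\end{abstract}

\section{Introduction}

Metric facility location asks which facilities to open, and how to assign clients to them, so as to minimize the sum of opening and connection costs. Constant-factor approximations have long been known for Uncapacitated Facility Location~\cite{STA97} (see~\cite{HMM26} for the optimal ratio) and for Capacitated Facility Location (CFL)~\cite{PTW01,BGG12,ASS17}. In these models, only the number of clients at a facility is restricted.

In applications it often matters \emph{which} clients share a facility. Such incompatibilities have been studied computationally, both without capacities~\cite{MP19} and with them~\cite{CS24}. Friggstad and Wu~\cite{FW26} proposed a version suited to approximation algorithms, called \flmi, in which the clients of each facility must be independent in one common matroid. They obtained a $(1+\sqrt2+\epsilon)$-approximation for uniform opening costs and a $(15+\epsilon)$-approximation for partition matroids with arbitrary opening costs. For a general matroid with arbitrary costs, they conjectured that local search achieves a constant ratio.

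A common matroid makes all facilities equally capable, so \flmi does not contain CFL with non-uniform capacities. We study the model in which facilities may differ.

\begin{definition}
An instance of \emph{Facility Location with Facility-Specific Matroids} (\flfm) consists of clients $V_C$, facilities $V_F$, a metric $d$ on $V_C\cup V_F$, and, for each $i\in V_F$, an opening cost $f_i\ge0$ and a matroid $\mathcal M_i=(V_C,\mathcal I_i)$. A \emph{solution} is a set $S\subseteq V_F$ with a map $\sigma:V_C\to S$ such that $\sigma^{-1}(i)\in\mathcal I_i$ for all $i\in S$. We seek a solution of least cost $\sum_{i\in S}f_i+\sum_{j\in V_C}d(j,\sigma(j))$.

The instance is \emph{nested} if it comes with a linear order $\preceq$ on $V_F$ such that $i\preceq i'$ implies $\mathcal I_i\subseteq\mathcal I_{i'}$.
\end{definition}

In a nested instance, a stronger facility can do anything that a weaker one can. We assume no relation between strength and opening cost. Both CFL and \flmi are nested, and so are the following models.
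\begin{itemize}
\item \textbf{Incompatibilities with capacities}: facility $i$ serves an independent set of a common matroid, of size at most $u_i$.
\item \textbf{Facilities with several servers}: facility $i$ has $u_i$ servers, and each server handles an independent set of a common matroid.
\item \textbf{Equipment levels}: clients must be matched to distinct compatible resources at their facility, and a facility of a higher level has all the resources of the lower levels.
\end{itemize}

Some assumption is needed. Friggstad and Wu show that \flfm contains Set Cover even when the clients are partitioned into groups and facility $i$ accepts at most $b_{i,g}$ clients of group $g$. The next definition measures how far an instance is from being nested.

\begin{definition}\label{def:cover}
A \emph{chain} $\Gamma$ consists of sets $V_C^\Gamma\subseteq V_C$ and $V_F^\Gamma\subseteq V_F$ and a linear order $\preceq$ on $V_F^\Gamma$ with the following property: if $i\preceq i'$, then every subset of $V_C^\Gamma$ that belongs to $\mathcal I_i$ also belongs to $\mathcal I_{i'}$.

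A \emph{chain cover} consists of a partition of $V_C$ into \emph{blocks} and a list of chains such that
\begin{enumerate}
\item each $\mathcal M_i$ is the direct sum of its restrictions to the blocks, and
\item whenever $\{j\}\in\mathcal I_i$, some listed chain $\Gamma$ has $j\in V_C^\Gamma$ and $i\in V_F^\Gamma$.
\end{enumerate}
The cover has \emph{width} $w\ge1$ if each block meets $V_C^\Gamma$ for at most $w$ chains. It has \emph{degree} $\Delta\ge1$ if each facility lies in $V_F^\Gamma$ for at most $\Delta$ chains.
\end{definition}

The partition with a single block always satisfies (i). A nested instance has a cover with $w=\Delta=1$. We assume throughout that the cover is part of the input, that the matroids are given by independence oracles, that costs and distances are rational, and that some solution exists.

\subsection{Related Work}

\paragraph{Capacitated Facility Location.}
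P\'al, Tardos and Wexler~\cite{PTW01} gave the first constant ratio for CFL, and Bansal, Garg and Gupta~\cite{BGG12} obtained ratio $5$. Both use local search. An, Singh and Svensson~\cite{ASS17} found the first efficiently roundable relaxation with a constant integrality gap, and Kao~\cite{Kao21} improved its analysis.

Our algorithm follows the outline of~\cite{ASS17}. That algorithm opens the facilities with large fractional value, assigns clients to them within a multiple of the fractional assignment, and constrains the residual demand through alternating paths. Truncating a facility's contribution at the residual demand, and separating only when rounding fails, go back to the knapsack-cover inequalities of Carr et al.~\cite{CFLP00}. Dai and Li~\cite{DL26} recently generated cuts for capacitated $k$-median from auxiliary instances with penalties, and our cuts also come from an instance with penalties.

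\paragraph{Commodities, Priorities and Sampling.}
Without capacities, Ravi and Sinha~\cite{RS04} gave an approximation for multicommodity facility location that is logarithmic in the number of commodities. Shmoys, Swamy and Levi~\cite{SSL04} obtained a constant ratio for service installation costs under an ordering assumption on the facilities. For covering problems with no metric, Chakrabarty, Grant and K\"onemann~\cite{CGK10} connected capacities to priorities.

Our sampling procedure is quasi-uniform in the sense of Varadarajan~\cite{Var10}: each facility is chosen with probability at most a fixed multiple of its fractional value. Chan et al.~\cite{CGKS12} sharpened that technique, and Bansal and Pruhs~\cite{BP12} extended it to multi-cover. Their theorems need set systems of low shallow-cell complexity. Balls in a general metric do not have this property, so we give a direct construction.

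\subsection{Our Results and Techniques}

Our algorithms are randomized only in their running time. The stated guarantee always holds, and the expected time is polynomial for every fixed $\epsilon>0$.

\begin{theorem}\label{thm:nested}
Nested \flfm with arbitrary opening costs admits a $(600+\epsilon)$-approximation algorithm.
\end{theorem}

In particular, \flmi has a constant-factor approximation for every matroid and all opening costs. This is the algorithmic consequence of the conjecture in~\cite{FW26}. We do not analyze their local search, and we have not optimized the constant. Theorem~\ref{thm:nested} is the case $w=\Delta=1$ of our main result.

\begin{theorem}\label{thm:main}
\flfm with a chain cover of width $w$ and degree $\Delta$ admits an $O(w\log(\Delta+1))$-approximation algorithm. More precisely, let $\lambda=\lceil2\ln(8\Delta)\rceil$. If some solution has opening cost $F^*$ and connection cost $C^*$, then the algorithm returns a solution of cost at most $(1+\epsilon)(120\lambda w\,F^*+39\,C^*)$.
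\end{theorem}

Appendix~\ref{app:hardness} shows that the dependence on $\Delta$ is optimal for $w=1$, and that the dependence on $w$ is optimal for $\Delta=1$.

\begin{corollary}\label{cor:cases}
\flfm admits the following approximation ratios, where $q\ge2$.
\begin{enumerate}
\item $O(\log q)$, if the clients are partitioned into $q$ groups and facility $i$ accepts at most $b_{i,g}$ clients of group $g$. This is optimal up to a constant factor unless $P=NP$.
\item $O(m)$, if the facilities are partitioned into $m$ nested families. For example, there may be $m$ facility types, each with an arbitrary matroid.
\item $O(q\log q)$, if each facility has its own upper bounds on the sets of a common laminar family of $q$ client sets.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), the groups are the blocks. The chain of group $g$ orders the facilities by $b_{i,g}$, so $w=1$ and $\Delta=q$. For (ii), use one block and one chain per family, so $w=m$ and $\Delta=1$. For (iii), classify the clients by the smallest laminar set that contains them, if any. Every $\mathcal M_i$ is uniform on each of these at most $q+1$ classes. One block and one chain per class give $w,\Delta\le q+1$.
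\end{proof}

The algorithm runs the ellipsoid method on assignment variables $x_{ij}$ and opening variables $y_i$. At each point it calls Algorithm~\ref{alg:round}.

\begin{algorithm}[ht]
\caption{Round or cut a point $(x,y)\ge0$}\label{alg:round}
\begin{algorithmic}
\STATE $L\gets\{i\in V_F: y_i\ge 1/(15w)\}$
\STATE sample $N\subseteq V_F\setminus L$ by Lemma~\ref{lem:net}, repeating until $\sum_{i\in N}f_i\le120\lambda w\sum_{i\notin L}f_iy_i$
\STATE solve the assignment LP~\eqref{eq:lp} for $L\cup N$, and form inequality~\eqref{eq:cut} from its solution and prices
\IF{$(x,y)$ violates this inequality}
\STATE \textbf{return} the inequality
\ENDIF
\STATE \textbf{return} $L\cup N$ with a cheapest feasible assignment
\end{algorithmic}
\end{algorithm}

In CFL, an alternating path from an unassigned client to a facility with spare capacity can be replaced by a direct connection. This is how~\cite{ASS17} reduces the residual problem to one with relaxed capacities. With matroids the shortcut can fail, because the facility accepts the last client of the path and may reject the first.

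We therefore use alternating paths only to prove an inequality, and never to move clients. Given prices on the clients, the greedy algorithm for matroids lets us choose the paths so that they respect all price levels at once. At level $t$, a path that is long compared with $t$ is paid for by its own length. A short path keeps both of its ends near its final facility. The number of short paths to that facility is then bounded both by the rank of the nearby clients and by the nearby residual demand. Integrating over $t$ gives a linear inequality that charges the length of each path only a constant number of times.

The sample $N$ is designed for these two bounds. At distance scale $s$, consider a facility with little fractional mass of stronger facilities around it. Such facilities have small total mass near any client, so the demand bound controls them. Every other facility is dominated by stronger sampled facilities within distance $O(s)$, with small congestion, so the rank bound controls it. We obtain this property at all scales by sampling in rounds. The cost of a round per facility doubles each time, while the probability of taking part falls by a factor of four.

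\section{Preliminaries and Valid Inequalities}

\subsection{Notation}

Let $r_i$ be the rank function of $\mathcal M_i$, and let $P_i\subseteq\R^{V_C}$ be its independent-set polytope. The letter $G$ ranges over the blocks, so $r_i(U)=\sum_G r_i(U\cap G)$. In a chain $\Gamma$, the relation $i\preceq i'$ implies $r_i(U)\le r_{i'}(U)$ for all $U\subseteq V_C^\Gamma$, and we call $i'$ the \emph{stronger} facility. We write $B(i,s)$ for the set of \emph{clients} at distance at most $s$ from $i$. For a vector $a$ and a set $X$, let $a(X)=\sum_{v\in X}a_v$.

Put $F(y)=\sum_if_iy_i$ and $C(x)=\sum_{i,j}d(i,j)x_{ij}$. The \emph{incidence vector} $(x,y)$ of a solution $(S,\sigma)$ has $y_i=1$ for $i\in S$, has $x_{\sigma(j)j}=1$ for $j\in V_C$, and is zero elsewhere.

A \emph{partial assignment} to $X\subseteq V_F$ is a vector $z\in\R^{X\times V_C}$ with $z_i\in P_i$ for each $i\in X$ and $\sum_{i\in X}z_{ij}\le1$ for each client $j$. By Edmonds' matroid intersection theorem~\cite[Chapter~41]{Sch03}, every partial assignment is a convex combination of integral ones. Moreover, a cheapest feasible assignment of all clients to $X$ can be found in polynomial time if one exists.

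As in~\cite{FW26}, we use the greedy theorem~\cite[Theorem~40.2]{Sch03} in integral form. For $a\in\R^{V_C}$,
\begin{equation}\label{eq:layer}
\Phi_i(a):=\max_{I\in\mathcal I_i}a(I)=\int_0^\infty r_i(\{j:a_j>t\})\,dt .
\end{equation}
A maximizer of $a$ over $P_i$ has no client of negative weight in its support, since $P_i$ is down-closed.

\begin{lemma}\label{lem:dominate}
Let $J\in\mathcal I_i$ satisfy $a(J)=\Phi_i(a)$, and let $I\in\mathcal I_i$ consist of clients of positive weight. There is an injection $\psi:I\to J$ such that $\psi(j)$ lies in the block of $j$ and $a_{\psi(j)}\ge a_j$ for all $j\in I$.
\end{lemma}
\begin{proof}
Let $X_t=\{j:a_j>t\}$. We have $|J\cap G\cap X_t|\le r_i(G\cap X_t)$ for every block $G$ and all $t\ge0$. After summing over $G$ and integrating over $t$, both sides equal $\Phi_i(a)$. Both sides are right-continuous step functions of $t$, so equality holds for all $G$ and $t\ge 0$. Hence $|J\cap G\cap X_t|\ge|I\cap G\cap X_t|$. We can therefore map the $m$-th heaviest client of $I\cap G$ to the $m$-th heaviest client of $J\cap G$, for every $m$.
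\end{proof}

\subsection{Layered Cover Inequalities}

A \emph{priced assignment} is a tuple $(L,z,p,\delta)$. Here $L\subseteq V_F$, the vector $z$ is a partial assignment to $L$, and $p\in\R_{\ge0}^{V_C}$ and $\delta\in\R_{\ge0}^{L\times V_C}$. We require that, for each $i\in L$, the vector $z_i$ maximizes the weights
\[
a_{ij}:=p_j-\delta_{ij}\qquad(j\in V_C)
\]
over $P_i$. For a level $t>0$, define the set of expensive clients and the residual demand by
\[
U_t:=\{j:p_j>t\},\qquad e_t(j):=\mathbf 1[j\in U_t]-\sum_{i\in L:\,a_{ij}>t}z_{ij}.
\]
Since $a_{ij}\le p_j$, we have $e_t\ge0$. Since $a_{ij}\ge0$ whenever $z_{ij}>0$, the total residual demand is
\begin{equation}\label{eq:D}
D:=\int_0^\infty e_t(V_C)\,dt=\sum_jp_j-\sum_{i\in L}\sum_ja_{ij}z_{ij}.
\end{equation}
For $i\notin L$, let
\begin{equation}\label{eq:kappa}
\kappa_i:=\int_0^\infty\sum_G\min\Bigl\{r_i\bigl(U_t\cap G\cap B(i,t/10)\bigr),\ e_t\bigl(G\cap B(i,t/10)\bigr)\Bigr\}\,dt .
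\end{equation}
The integrand is a step function with polynomially many breakpoints, so $\kappa_i$ can be computed in polynomial time. We abbreviate $\sum_{i\in L}\sum_j\delta_{ij}x_{ij}$ as $\delta\cdot x$.

\begin{lemma}\label{lem:valid}
For every priced assignment, the incidence vector $(x,y)$ of every solution satisfies
\begin{equation}\label{eq:cut}
\sum_{i\notin L}\kappa_iy_i+\delta\cdot x+10\,C(x)\ \ge\ D-10\,C(z).
\end{equation}
\end{lemma}

The proof uses the blocks but not the chains.

\begin{proof}
Write $z$ as a convex combination of integral partial assignments. Each of them also maximizes the weights $a_i$ at every $i\in L$, because their average does. For fixed $L$, $p$ and $\delta$, the quantities $D$ and $C(z)$ are affine in $z$, and $\kappa_i$ is concave in $z$. So it suffices to treat integral $z$. Let $\tau$ be the partial map from $V_C$ to $L$ that $z$ describes, and let $(S,\sigma)$ be the solution.

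For each $i\in L$, apply Lemma~\ref{lem:dominate} with the weights $a_i$, the set $J=\tau^{-1}(i)$, and the set $I=\{j:\sigma(j)=i,\ a_{ij}>0\}$. The sets $\tau^{-1}(i)$ are disjoint. We thus obtain a single injection $\psi$, defined on the clients $j$ with $\sigma(j)\in L$ and $a_{\sigma(j)j}>0$, that preserves blocks and satisfies
\begin{equation}\label{eq:psi}
\tau(\psi(j))=\sigma(j),\qquad a_{\sigma(j)\psi(j)}\ge a_{\sigma(j)j}.
\end{equation}

For a client $j$ with $\sigma(j)\notin L$, let $T_j$ be the set of clients from which $j$ is reached by zero or more applications of $\psi$. These sets are disjoint, since $\psi$ is undefined at such $j$. Let
\[
\ell_j:=\sum_{j'\in T_j}\bigl(d(j',\sigma(j'))+d(j',\tau(j'))\bigr),
\]
where the second term is zero if $\tau(j')$ is undefined. Then $\sum_j\ell_j\le C(x)+C(z)$. For $j'\in T_j$, the path $j',\sigma(j'),\psi(j'),\dots,j,\sigma(j)$ has length at most $\ell_j$ by~\eqref{eq:psi}. Hence
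\begin{equation}\label{eq:trail}
T_j\subseteq B(\sigma(j),\ell_j).
\end{equation}

Fix a level $t>0$. Call a client $j$ a \emph{source} if $e_t(j)=1$, and call it \emph{passing} if $\sigma(j)\in L$ and $a_{\sigma(j)j}>t$. If $j$ is passing, then~\eqref{eq:psi} shows that $\psi(j)$ lies in $U_t$ and is not a source. From each source, start a walk that applies $\psi$ for as long as the current client is passing.

The map $\psi$ is injective, and no step of a walk enters a source. So no walk repeats a client, and different walks are disjoint. There are therefore exactly $e_t(V_C)$ walks. Each stays in one block, and they end at distinct non-passing clients of $U_t$. We classify the walks by their last client $j$ and integrate their number over $t$.

\begin{enumerate}
\item Suppose $\sigma(j)\in L$. Then $a_{\sigma(j)j}\le t<p_j$. For fixed $j$, these levels have measure at most $\delta_{\sigma(j)j}$. So such walks contribute at most $\delta\cdot x$.
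\item Suppose $\sigma(j)\notin L$ and $t<10\ell_j$. Such walks contribute at most $10\sum_j\ell_j\le10\,C(x)+10\,C(z)$.
\item Suppose $i=\sigma(j)\notin L$ and $t\ge10\ell_j$. By~\eqref{eq:trail}, the whole walk lies in $B(i,t/10)$. Consider the walks of this kind for fixed $t$, $i$ and block $G$. Their last clients are all served by $i$, so they form an independent subset of $U_t\cap G\cap B(i,t/10)$. Their first clients are distinct sources in $G\cap B(i,t/10)$. So their number is at most the minimum in~\eqref{eq:kappa}. Since $y_i=1$, such walks contribute at most $\sum_{i\notin L}\kappa_iy_i$.
\end{enumerate}
The three contributions add up to $D$, which proves~\eqref{eq:cut}.
\end{proof}

\section{\flfm with a Chain Cover}

The chains enter the analysis only through the next lemma. We first show how to use it, and we prove it in Section~\ref{sec:sampling}.

\begin{lemma}[Simultaneous domination]\label{lem:net}
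Let $y\in\mathbb Q_{\ge0}^{V_F}$ and $L=\{i:y_i\ge1/(15w)\}$. In expected polynomial time we can sample a set $N\subseteq V_F\setminus L$ with $\Pr[i\in N]\le60\lambda w\,y_i$ for all $i$, such that the following always holds. For every chain $\Gamma$ of the cover, every $s>0$, every $U\subseteq V_C^\Gamma$ and every $e\in\R_{\ge0}^{V_C}$,
\begin{equation}\label{eq:net}
\sum_{i\in V_F^\Gamma\setminus L}y_i\min\bigl\{r_i(U\cap B(i,s)),\,e(B(i,s))\bigr\}
\le\frac1{3w}\Bigl(e(V_C)+\sum_{o\in N}r_o(U\cap B(o,5s))\Bigr).
\end{equation}
\end{lemma}

\subsection{Bounding the Opening and Connection Costs}

\begin{lemma}\label{lem:round}
Given a rational point $(x,y)\ge0$, Algorithm~\ref{alg:round} runs in expected polynomial time. It returns either an inequality~\eqref{eq:cut} that $(x,y)$ violates, or a solution with opening cost at most $120\lambda w\,F(y)$ and connection cost at most $39\,C(x)$.
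\end{lemma}

\begin{proof}
By Markov's inequality, each sample $N$ is accepted with probability at least $1/2$. Opening $L$ costs at most $15w\sum_{i\in L}f_iy_i$. So opening $L\cup N$ costs at most $120\lambda w\,F(y)$.

\medskip\noindent\textbf{The priced assignment.}
Let $\Pi=39\,C(x)+1$. In the following LP, assignments to $L$ are free but limited by $\frac32x$, and a client may stay unassigned at penalty $\Pi$.
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad&\sum_{o\in N}\sum_jd(o,j)z_{oj}+\Pi\sum_ju_j\\
\text{s.t.}\quad&\sum_{i\in L\cup N}z_{ij}+u_j=1&&(j\in V_C),\\
&z_{ij}\le\tfrac32x_{ij}&&(i\in L,\ j\in V_C),\\
&z_i\in P_i,\quad u\ge0&&(i\in L\cup N).
\end{aligned}
\end{equation}
The LP is feasible. Let $(z,u)$ be an optimal solution, of value $V$. Let $p_j\in\R$ and $\delta_{ij}\ge0$ be optimal multipliers for the first two families of constraints. Each $P_i$ can be separated in polynomial time, so all of these can be computed in polynomial time~\cite[Section~6.5]{GLS88}. By LP duality:
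\begin{enumerate}
\item for $i\in L$, the vector $z_i$ maximizes the weights $p_j-\delta_{ij}$ over $P_i$;
\item for $o\in N$, the vector $z_o$ maximizes the weights $p_j-d(o,j)$ over $P_o$;
\item $u_j>0$ implies $p_j=\Pi$, and $\delta_{ij}>0$ implies $z_{ij}=\frac32x_{ij}$.
\end{enumerate}
Every client $j$ has $u_j>0$ or lies in the support of some $z_i$. In both cases $p_j\ge0$. Let $z^L$ be the restriction of $z$ to $L$. Then $(L,z^L,p,\delta)$ is a priced assignment, and its inequality~\eqref{eq:cut} is the one that the algorithm tests. Note that $C(z^L)\le\frac32C(x)$.

Let $\Psi:=\sum_{o\in N}\Phi_o(p-d(o,\cdot))$. From~\eqref{eq:D}, (ii) and (iii),
\begin{equation}\label{eq:identity}
D=\sum_jp_j\Bigl(u_j+\sum_{o\in N}z_{oj}\Bigr)+\sum_{i\in L}\sum_j\delta_{ij}z_{ij}
=V+\Psi+\tfrac32\,\delta\cdot x .
\end{equation}

\medskip\noindent\textbf{The facility terms.}
We claim that
\begin{equation}\label{eq:kappabound}
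\sum_{i\notin L}\kappa_iy_i\le\tfrac13(D+2\Psi).
\end{equation}
Fix a level $t$ and a block $G$. Put $s=t/10$, and let $e$ agree with $e_t$ on $G$ and vanish elsewhere. By Definition~\ref{def:cover}(ii) and subadditivity of the rank,
\[
r_i(U_t\cap G\cap B(i,s))\le\sum_\Gamma r_i\bigl(U_t\cap G\cap V_C^\Gamma\cap B(i,s)\bigr),
\]
where $\Gamma$ ranges over the chains that contain $i$ and meet $G$. This inequality survives if every rank in it is replaced by its minimum with $e(B(i,s))$.

Now apply~\eqref{eq:net} with $U=U_t\cap G\cap V_C^\Gamma$ to each of the at most $w$ chains that meet $G$. Adding the results gives
\[
\sum_{i\notin L}y_i\min\bigl\{r_i(U_t\cap G\cap B(i,s)),\,e_t(G\cap B(i,s))\bigr\}
\le\frac13\Bigl(e_t(G)+\sum_{o\in N}r_o(U_t\cap G\cap B(o,t/2))\Bigr).
\]
Summing over the blocks and integrating over $t$, we get
\[
\sum_{i\notin L}\kappa_iy_i\le\frac13\Bigl(D+\sum_{o\in N}\int_0^\infty r_o(U_t\cap B(o,t/2))\,dt\Bigr).
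\]
Every $j\in U_t\cap B(o,t/2)$ has $p_j-d(o,j)>t/2$. By~\eqref{eq:layer}, the integral for $o$ is thus at most $2\Phi_o(p-d(o,\cdot))$. This proves~\eqref{eq:kappabound}.

\medskip\noindent\textbf{The connection cost.}
Suppose that $(x,y)$ satisfies the tested inequality. Then
\[
D\le\tfrac13(D+2\Psi)+\delta\cdot x+25\,C(x).
\]
By~\eqref{eq:identity}, this says $\frac23V\le25\,C(x)$. Hence
\[
C(z)+\Pi\sum_ju_j=V+C(z^L)\le\tfrac{75}2C(x)+\tfrac32C(x)=39\,C(x).
\]
Since $z$ is a convex combination of integral partial assignments to $L\cup N$, one of them has connection cost plus penalties at most $39\,C(x)$. This is less than $\Pi$, so it assigns every client.
\end{proof}

Lemmas~\ref{lem:valid} and~\ref{lem:round} show that minimizing $F(y)+C(x)$ over $(x,y)\ge0$, subject to all inequalities~\eqref{eq:cut}, is a relaxation with integrality gap at most $120\lambda w$.

\subsection{Completing the Algorithm}

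\begin{proof}[Proof of Theorems~\ref{thm:nested} and~\ref{thm:main}]
Scale the costs and distances to integers. Fix budgets $\bar F,\bar C>0$, and let $n$ be the number of coordinates of $(x,y)$. Run the ellipsoid method from a ball that contains $[0,2]^n$. At each center, first test the constraints
\[
(x,y)\in[0,2]^n,\qquad F(y)\le(1+\epsilon)\bar F,\qquad C(x)\le(1+\epsilon)\bar C.
\]
If they hold, call Algorithm~\ref{alg:round}. Stop if it returns a solution, and otherwise cut with a violated inequality. A returned solution has opening cost at most $120\lambda w(1+\epsilon)\bar F$ and connection cost at most $39(1+\epsilon)\bar C$.

Suppose that some solution, with incidence vector $(x^*,y^*)$, has $F^*\le\bar F$ and $C^*\le\bar C$. Let
\[
\gamma=\min\Bigl\{1,\ \frac{\epsilon\bar F}{1+\sum_if_i},\ \frac{\epsilon\bar C}{1+\sum_{i,j}d(i,j)}\Bigr\}.
\]
The cube $(x^*,y^*)+[0,\gamma]^n$ satisfies the tested constraints. It also satisfies every inequality~\eqref{eq:cut}, by Lemma~\ref{lem:valid} and because the coefficients are nonnegative. So every ellipsoid contains this cube. The ellipsoid method reaches volume less than $\gamma^n$ after polynomially many cuts, using centers of polynomial encoding length~\cite[Section~3.2]{GLS88}. It must therefore return a solution within that many steps. We abandon any run that exceeds this number of steps.

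Choose $\zeta=1/(240\lambda w(1+\epsilon)^2)$. Try all pairs $\bar F,\bar C$ of powers of $1+\epsilon$ between $\zeta$ and $(1+\epsilon)(1+\sum_if_i+\sum_{i,j}d(i,j))$, and output the cheapest solution found. Consider the smallest budgets with $\bar F\ge F^*$ and $\bar C\ge C^*$. If $F^*\ge1$, then $\bar F\le(1+\epsilon)F^*$. If $F^*=0$, then the returned opening cost is an integer less than $1$, so it is $0$. The same holds for $C^*$.

The output thus costs at most $(1+\epsilon)^2(120\lambda w\,F^*+39\,C^*)$. Rescaling $\epsilon$ proves Theorem~\ref{thm:main}. For nested instances, $w=1$ and $\lambda=\lceil2\ln8\rceil=5$, which gives Theorem~\ref{thm:nested}.
\end{proof}

\section{Sampling the Small Facilities}\label{sec:sampling}

We now prove Lemma~\ref{lem:net}. Let $\eta=1/(15w)$, so that $y_i<\eta$ for $i\notin L$.

\subsection{The Procedure}

Each chain $\Gamma$ keeps a set $R_\Gamma$ of \emph{unsettled} facilities, initially $\{i\in V_F^\Gamma\setminus L:y_i>0\}$. A facility is \emph{active} if it is unsettled in some chain. We start with $N=\emptyset$ and run rounds $k=0,1,2,\dots$ until no facility is active.

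In round $k$, put $\eta_k=2^{-k}\eta$ and $\pi_i=\min\{1,\lambda y_i/\eta_k\}$. Draw two independent sets $H$ and $Z$, each containing every active facility $i$ independently with probability $\pi_i$. Add $H\cup Z$ to $N$. All chains share these two samples.

Each chain $\Gamma$ then decides which members of $R=R_\Gamma$ \emph{fail}. For $i\in R$, let $\rho_i$ be the least radius $\rho\ge0$ for which
\[
y\bigl(\{i'\in R:\ i'\succeq i,\ d(i,i')\le\rho\}\bigr)\ge\eta_k,
\]
and let $E_i$ be this set at radius $\rho_i$. If there is no such radius, then $\rho_i=\infty$ and $i$ does not fail. Otherwise $i$ undergoes two tests.
\begin{enumerate}
\item If $E_i\cap H=\emptyset$, then $i$ fails. If not, its \emph{hub} $h(i)$ is the strongest member of $E_i\cap H$. Thus $h(i)\succeq i$ and $d(i,h(i))\le\rho_i$.
\item If $i$ has a hub, define
\[
Q(i,\rho):=\{i'\in R:\ i'\text{ has hub }h(i),\ i'\succeq i,\ \rho_{i'}\le\rho\}.
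\]
Then $i$ fails unless
\begin{equation}\label{eq:test}
y\bigl(Q(i,\rho)\setminus Z\bigr)\le\eta_k\bigl(1+|Q(i,\rho)\cap Z|\bigr)\qquad\text{for all }\rho\ge0 .
\end{equation}
\end{enumerate}
The facilities that fail form the next set $R_\Gamma$. The others are \emph{settled} in round $k$.

It suffices to check~\eqref{eq:test} at the radii $\rho_{i'}$, so a round takes polynomial time. Once $\eta_k$ is at most every positive $y_i$, both $H$ and $Z$ contain all active facilities. Then $i\in E_i\cap H$ and $Q(i,\rho)\subseteq Z$, so no facility fails. The number of rounds is therefore linear in the encoding length of $y$.

\subsection{Analysis of One Round}

Fix a round $k$, a chain $\Gamma$, and the outcome of all earlier rounds.

\begin{lemma}\label{lem:fail}
Each $i\in R$ fails with probability at most $1/(4\Delta)$.
\end{lemma}
\begin{proof}
Assume $\rho_i<\infty$. If some member of $E_i$ is sampled with probability $1$, then the first test succeeds. Otherwise it fails with probability at most $\exp(-\lambda y(E_i)/\eta_k)\le\exp(-\lambda)$.

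Condition on a set $H$ for which $i$ has a hub. This determines all the sets $Q(i,\rho)$. List the facilities $i'$ in their union by nondecreasing $\rho_{i'}$, so that each $Q(i,\rho)$ is a prefix of the list. Let $\xi_{i'}=-1$ if $i'\in Z$, and $\xi_{i'}=y_{i'}/\eta_k$ otherwise. These variables are independent, and the second test fails only if some prefix sum exceeds $1$.

We claim that $\mathbb E[\exp(\lambda\xi_{i'}/2)]\le1$. This is clear if $\pi_{i'}=1$. Otherwise write $\pi=\pi_{i'}=\lambda y_{i'}/\eta_k$. Then
\[
\mathbb E[\exp(\lambda\xi_{i'}/2)]=(1-\pi)\exp(\pi/2)+\pi\exp(-\lambda/2)\le(1-\pi/2)+\pi/2=1 .
\]
Here we used $1-\pi\le(1-\pi/2)^2$, $\exp(\pi/2)\le(1-\pi/2)^{-1}$, and $\exp(-\lambda/2)\le1/2$.

The products of $\exp(\lambda\xi_{i'}/2)$ over the prefixes thus form a nonnegative supermartingale that starts at $1$. By the maximal inequality, it exceeds $\exp(\lambda/2)$ with probability at most $\exp(-\lambda/2)$. The total failure probability is at most $2\exp(-\lambda/2)\le1/(4\Delta)$.
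\end{proof}

\begin{lemma}\label{lem:settled}
Let $T$ be the set of facilities of $R\setminus Z$ that are settled in this round. For all $s>0$, $U\subseteq V_C^\Gamma$ and $e\in\R_{\ge0}^{V_C}$,
\[
\sum_{i\in T}y_i\min\bigl\{r_i(U\cap B(i,s)),\,e(B(i,s))\bigr\}
\le\eta_k\,e(V_C)+2\eta_k\sum_{o\in H\cup Z}r_o(U\cap B(o,5s)).
\]
\end{lemma}
\begin{proof}
We use the second term of the minimum when $\rho_i>2s$, and the first term otherwise.

For a client $j$, let $X_j=\{i\in T:\rho_i>2s,\ d(i,j)\le s\}$. Suppose that $X_j$ is nonempty, and let $i$ be its weakest member. Every member of $X_j$ is at least as strong as $i$ and within distance $2s$ of it. Since $\rho_i>2s$, we get $y(X_j)<\eta_k$. Therefore
\[
\sum_{i\in T:\,\rho_i>2s}y_i\,e(B(i,s))=\sum_je(j)\,y(X_j)\le\eta_k\,e(V_C).
\]

Every $i\in T$ with $\rho_i\le2s$ has a hub. For $o\in H\cap R$, let
\[
T_o=\{i\in T:h(i)=o,\ \rho_i\le2s\},\qquad Z_o=\{i\in R\cap Z:h(i)=o,\ \rho_i\le2s\},
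\]
and put $W=U\cap B(o,3s)$. All facilities of $T_o\cup Z_o$ are within distance $2s$ of $o$. So
\begin{equation}\label{eq:sandwich}
U\cap B(i,s)\subseteq W\subseteq U\cap B(i,5s)\qquad(i\in T_o\cup Z_o\cup\{o\}).
\end{equation}

We claim that for every integer $m\ge1$,
\begin{equation}\label{eq:level}
y\bigl(\{i\in T_o:r_i(W)\ge m\}\bigr)\le\eta_k\Bigl(\mathbf 1[r_o(W)\ge m]+\bigl|\{i\in Z_o:r_i(W)\ge m\}\bigr|\Bigr).
\end{equation}
Suppose that the set on the left is nonempty, and let $i$ be its weakest member. The set is contained in $Q(i,2s)\setminus Z$. Since $i$ is settled, \eqref{eq:test} bounds its mass by $\eta_k(1+|Q(i,2s)\cap Z|)$. The hub $o$ and all members of $Q(i,2s)\cap Z\subseteq Z_o$ are at least as strong as $i$. As $W\subseteq V_C^\Gamma$, each of them has rank at least $m$ on $W$. This proves~\eqref{eq:level}.

Summing~\eqref{eq:level} over $m$ and applying~\eqref{eq:sandwich} gives
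\[
\sum_{i\in T_o}y_i\,r_i(U\cap B(i,s))\le\eta_k\Bigl(r_o(U\cap B(o,5s))+\sum_{i\in Z_o}r_i(U\cap B(i,5s))\Bigr).
\]
Finally, sum over $o$. The sets $Z_o$ are disjoint, so each facility of $H\cup Z$ appears on the right at most twice.
\end{proof}

\subsection{Combining the Rounds}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Fix $\Gamma$, $s$, $U$ and $e$. Each $i\in V_F^\Gamma\setminus(L\cup N)$ with $y_i>0$ is settled in exactly one round, and it is not in the set $Z$ of that round. We have $\sum_k\eta_k\le2\eta$. By Lemma~\ref{lem:settled}, these facilities contribute at most
\[
2\eta\,e(V_C)+4\eta\sum_{o\in N}r_o(U\cap B(o,5s))
\]
to the left side of~\eqref{eq:net}. A facility $o\in N$ has $y_o<\eta$, so it contributes at most $\eta\,r_o(U\cap B(o,5s))$. Since $5\eta=1/(3w)$, inequality~\eqref{eq:net} follows.

A facility lies in at most $\Delta$ chains. By Lemma~\ref{lem:fail}, it is active in round $k\ge1$ with probability at most $\Delta(4\Delta)^{-k}\le4^{-k}$. Hence
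\[
\Pr[i\in N]\le\sum_{k\ge0}4^{-k}\cdot\frac{2\lambda y_i}{2^{-k}\eta}=\frac{4\lambda y_i}{\eta}=60\lambda w\,y_i .\qedhere
\]
\end{proof}

\section{Challenges for Further Extensions}

Friggstad and Wu~\cite{FW26} also raise the problem in which the set of open facilities must satisfy a matroid constraint. We do not solve it. For a bound of $k$ facilities in a nested instance, running the proof of Theorem~\ref{thm:main} with $f_i=1$ and $\bar F=k$ opens $O(k)$ facilities at $39+\epsilon$ times the optimal connection cost. The extra facilities are essential to our analysis, since~\eqref{eq:net} needs the sample to dominate a multiple of $y$.

A second challenge is the linear dependence on $w$. It is necessary in general, but it may be avoidable for particular matroids. For group bounds we avoid it because an alternating path stays in one group. For laminar bounds, a path can move between classes of clients, and we pay for all the chains that it may meet.

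\begin{question}
Suppose that each facility has its own upper bounds on a common laminar family of $q$ client sets. Does \flfm admit an $O(\log q)$-approximation?
\end{question}

\begin{thebibliography}{CGKS12}

\bibitem[ASS17]{ASS17} H.-C. An, M. Singh, and O. Svensson. LP-based algorithms for capacitated facility location. \emph{SIAM Journal on Computing} 46(1), 2017. arXiv:1407.3263.

\bibitem[BGG12]{BGG12} M. Bansal, N. Garg, and N. Gupta. A 5-approximation for capacitated facility location. In \emph{ESA}, 2012.

\bibitem[BP12]{BP12} N. Bansal and K. Pruhs. Weighted geometric set multi-cover via quasi-uniform sampling. In \emph{ESA}, 2012.

\bibitem[CFLP00]{CFLP00} R. D. Carr, L. K. Fleischer, V. J. Leung, and C. A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem[CGK10]{CGK10} D. Chakrabarty, E. Grant, and J. K\"onemann. On column-restricted and priority covering integer programs. In \emph{IPCO}, 2010.

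\bibitem[CGKS12]{CGKS12} T. M. Chan, E. Grant, J. K\"onemann, and M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. In \emph{SODA}, 2012.

\bibitem[CS24]{CS24} S. Ceschia and A. Schaerf. Multi-neighborhood simulated annealing for the capacitated facility location problem with customer incompatibilities. \emph{Computers \& Industrial Engineering} 188, 2024.

\bibitem[DGKR05]{DGKR05} I. Dinur, V. Guruswami, S. Khot, and O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM Journal on Computing} 34(5), 2005.

\bibitem[DL26]{DL26} H. Dai and S. Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348, 2026.

\bibitem[DS14]{DS14} I. Dinur and D. Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem[FW26]{FW26} Z. Friggstad and P. Wu. Facility location with customer incompatibilities. arXiv:2611.00604, 2026.

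\bibitem[GLS88]{GLS88} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[HMM26]{HMM26} M. Hajiaghayi, M. Mahdian, and V. Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.

\bibitem[Kao21]{Kao21} M.-J. Kao. Improved LP-based approximation algorithms for facility location with hard capacities. arXiv:2102.06613, 2021.

\bibitem[MP19]{MP19} A. Mar\'in and M. Pelegr\'in. Adding incompatibilities to the Simple Plant Location Problem: formulation, facets and computational experience. \emph{Computers \& Operations Research} 104, 2019.

\bibitem[PTW01]{PTW01} M. P\'al, \'E. Tardos, and T. Wexler. Facility location with nonuniform hard capacities. In \emph{FOCS}, 2001.

\bibitem[RS04]{RS04} R. Ravi and A. Sinha. Multicommodity facility location. In \emph{SODA}, 2004.

\bibitem[Sch03]{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

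\bibitem[SSL04]{SSL04} D. B. Shmoys, C. Swamy, and R. Levi. Facility location with service installation costs. In \emph{SODA}, 2004.

\bibitem[STA97]{STA97} D. B. Shmoys, \'E. Tardos, and K. Aardal. Approximation algorithms for facility location problems. In \emph{STOC}, 1997.

\bibitem[Var10]{Var10} K. Varadarajan. Weighted geometric set cover via quasi-uniform sampling. In \emph{STOC}, 2010.

\end{thebibliography}

\appendix

\section{Hardness in Terms of Width and Degree}\label{app:hardness}

The reduction below is due to Friggstad and Wu~\cite{FW26}. We only add two chain covers for its instances.

\begin{theorem}
For every fixed $\epsilon\in(0,1)$, it is NP-hard to approximate \flfm
\begin{enumerate}
\item within $(1-\epsilon)\ln q$ on instances with $q$ groups and facility-specific group bounds, which have $w=1$ and $\Delta=q$;
\item within $w-1-\epsilon$ on instances with $\Delta=1$, for every fixed width $w\ge3$.
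\end{enumerate}
\end{theorem}
\begin{proof}
Given a Set Cover instance, create a client for each element and a facility $i$ of cost $1$ for each set $S_i$. Let all distances be zero, and let $\mathcal I_i$ consist of the subsets of $S_i$. A set of facilities can serve all clients exactly when the corresponding sets form a cover, and its cost is the size of that cover. Take each client as its own block.

For (i), view each client $j$ as a group, with $b_{i,j}=1$ if $j\in S_i$ and $b_{i,j}=0$ otherwise. Set Cover with $q$ elements is NP-hard to approximate within $(1-\epsilon)\ln q$~\cite{DS14}.

For (ii), use one chain for each facility $i$, with $V_F^\Gamma=\{i\}$ and $V_C^\Gamma=S_i$. Then $\Delta=1$, and the width is the largest number of sets that contain one element. Set Cover in which each element lies in $w$ sets is vertex cover in $w$-uniform hypergraphs. For $w\ge3$, this is NP-hard to approximate within $w-1-\epsilon$~\cite{DGKR05}.
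\end{proof}

For algorithms that are always correct and run in expected polynomial time, as ours do, these lower bounds hold unless $NP=ZPP$.

\end{document}
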